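\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\mathbb{C}_*}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\capa}{cap}
\allowdisplaybreaks

\title[All the equivalent media]{All the equivalent media generated by clusters of bubbles:\\ Compactness, realization and the validity of Foldy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bubbly media, Minnaert resonance, effective medium theory, capacitary measures, metamaterials.}

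\begin{document}
\begin{abstract}
We determine all the equivalent media that small, highly contrasted bubbles can generate in a bounded domain of $\R^3$. The number of bubbles is unrestricted and their distribution need not be regular. There are two settings.
\begin{enumerate}
\item The frequency is independent of the size of the bubbles. Then every sequence of clusters has a subsequence converging to a medium with the density of the liquid and with a local, causal and passive compressibility, given by a measure. Conversely, identical bubbles generate every such medium. If the macroscopic distribution of the gas is prescribed, a single inequality describes the attainable media.
\item Identical bubbles, far apart compared with their scattering length, are excited in a window that shrinks to their Minnaert frequency. The attainable media form the same class, with the inverse detuning as the spectral variable. Foldy's medium is the extreme one for a given distribution of gas, and we give a necessary and sufficient geometric condition for it to occur.
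\end{enumerate}
At real frequencies, the mean square distance between the scattering operators of the cluster and of its equivalent medium tends to the energy that this medium absorbs.
\end{abstract}
\maketitle

\section{Introduction}
A gas bubble of radius $a$, whose density and bulk modulus are of order $a^2$ relative to those of the liquid, resonates at a frequency $\omega_M$ of order one, the Minnaert frequency \cite{AFGLZ}. A cluster of many bubbles acts as a continuous medium, and one hopes to design that medium by choosing their positions.

The classical equivalent medium is that of Foldy \cite{Foldy,CMPT}, in which the responses of the individual bubbles are added. Ammari and Zhang \cite{AZ} justified it near $\omega_M$. Ammari, Challa, Choudhury and Sini \cite{ACCS1,ACCS2} treated distributions in volumes and on surfaces, both near and away from $\omega_M$. Depending on the number of bubbles, they found no effect, Foldy's potential, or a sound-soft wall. Later works cover independent random packets of resonators \cite{FA}, the time domain \cite{MS1,MS2} and point interactions \cite{CCF}. In each case a regular distribution is prescribed and its limit is computed. Yet bubbles that gather in clouds are known to have collective modes at other frequencies \cite{ZLS}. This leaves two basic questions. Does an arbitrary cluster have an equivalent medium? Which media can be obtained?

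We answer both. An equivalent medium always exists along a subsequence. It is obtained by attaching to each point a continuum of passive monopole oscillators, and every medium of this form is attained. Thus bubbles cannot change the density on a fixed band of frequencies, or act nonlocally, or form a wire. On the other hand, bubbles of one size and one gas produce any passive dispersion law with spectrum below $\omega_M$. This includes absorbing laws, although the bubbles are lossless.

The model for our result is the theorem of Dal Maso and Mosco \cite{DM} on sound-soft holes, whose limits are exactly the capacitary measures. That problem has no dispersion. We use the identification method of Dal Maso and Garroni \cite{DG}, which was extended in \cite{DMu} to uniformly elliptic coefficients, whereas our contrasts are unbounded. We also use the test functions of Cioranescu and Murat \cite{CM}. Integral representations in a spectral parameter are classical for composites \cite{GP}, and Marchenko and Khruslov \cite{MK} derived memory terms under the assumption that local characteristics of the medium converge. High-contrast inclusions of unrestricted shape can have nonlocal limits \cite{CS}, so some geometric hypothesis is needed.

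\bigskip
Section \ref{Background} introduces the clusters and the class of media. The theorems are stated and discussed in Section \ref{Main}, and the ideas are sketched in Section \ref{Formal}. Section \ref{Arbitrary} proves compactness, Section \ref{Construction} constructs the media, and Section \ref{Identical} applies both to identical bubbles. Section \ref{Real} is devoted to the far fields. An appendix contains a geometric lemma.

\section{Background and notations}\label{Background}
We take the density and the bulk modulus of the liquid equal to $1$, and we fix a bounded Lipschitz domain $\Omega\subset\R^3$. Function spaces are over $\R^3$ unless stated otherwise, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm, and $\Cs:=\mathbb{C}\setminus(-\infty,0]$.

\subsection*{The clusters}
A cluster is a finite family of disjoint Lipschitz domains $D_j\subset\Omega$ with constant densities $\rho_j\in(0,1]$ and bulk moduli $k_j\in(0,1)$. The piecewise constant functions $\rho$ and $k$ equal $1$ outside $D:=\bigcup D_j$. The pressure satisfies
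\begin{equation}\label{model}
\nabla\cdot\rho^{-1}\nabla u+\omega^2k^{-1}u=-f\quad\text{in }\R^3 .
\end{equation}
We consider sequences of clusters indexed by $n$, and we often omit this index. For $\Im\omega>0$, the solution operator $\mathcal R_n(\omega)$ of \eqref{model} satisfies, by self-adjointness,
\begin{equation}\label{trivial}
\|\mathcal R_n(\omega)\|\le(|\omega|\Im\omega)^{-1}.
\end{equation}

In the scattering problem, $f=0$ and $u=u^I+u^s$, where $u^I=e^{i\omega x\cdot\theta}$ and $u^s$ is outgoing. This means that $u^s$ is given outside a ball by Green's formula with the kernel $e^{i\omega|x-y|}/(4\pi|x-y|)$. The far field $u_n^\infty(\hat x,\theta)$ is the coefficient of $e^{i\omega|x|}/|x|$ in $u^s$ at infinity. For $\Re\omega>0$ and $\Im\omega\geq0$ the problem has a unique solution, which is holomorphic in $\omega$ up to the real axis. The scattering operator
\[
S_n\phi:=\phi+\frac{i\omega}{2\pi}\int_{\mathbb S^2}u_n^\infty(\cdot,\theta)\phi(\theta)\,d\theta
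\]
is unitary on $L^2(\mathbb S^2)$ for real $\omega$; see \cite{CK}.

We call a sequence of clusters \emph{admissible} if $\max_j\operatorname{diam}D_j\to0$, $\max_jk_j\to0$, and one of the following conditions holds, with constants independent of $n$.
\begin{enumerate}
\item[(H1)] $D_j\subset B(z_j,r_j)$ and $|D_j|\ge\eta r_j^3$, where $\eta>0$ and the balls $B(z_j,(1+\eta)r_j)$ are disjoint.
\item[(H2)] The $D_j=B(z_j,a)$ are equal balls, which may touch, and $k_j\le C\rho_j$.
\end{enumerate}
Nothing is assumed on the number of bubbles or on their volume fraction. The measure $g_n:=(k^{-1}-1)\,dx$ is called the \emph{gas measure}. We write $T_n(s)$ for the solution operator, when it exists, of
\begin{equation}\label{Tn}
-\nabla\cdot\rho^{-1}\nabla u+u+s\,g_nu=f .
\end{equation}
With $s=-\omega^2$, it contains the effect of the bubbles, while the wave number of the liquid is frozen.

\subsection*{The media}
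A \emph{capacitary measure} is a Borel measure $\mu$ carried by $\overline\Omega$, with values in $[0,\infty]$, that vanishes on sets of zero capacity. Functions in $H^1$ are identified with their quasi-continuous representatives, and $V_\mu:=H^1\cap L^2(\mu)$ is a Hilbert space. We denote by $T_\mu f\in V_\mu$ the weak solution of $-\Delta u+u+\mu u=f$. Testing with truncations shows that $T_\mu$ preserves positivity and is a contraction in $L^\infty$. A nonnegative distribution $\nu\in H^{-1}$ is a Radon measure that vanishes on sets of zero capacity, and $\langle\nu,v\rangle=\int v\,d\nu$ for $v\in H^1$. We say that such a $\nu$ has \emph{finite energy}. For these facts see \cite{DM,HP}.

For $\zeta\in\Cs$ and $t\in[0,\infty]$ let
\[
K(\zeta,t):=\frac{\zeta(1+t)}{\zeta+t},\qquad L(\zeta,t):=\frac{\zeta t}{\zeta+t},
\]
both equal to $\zeta$ at $t=\infty$. The class $\B$ of complete Bernstein functions consists of the integrals of $K(\zeta,t)$ against finite positive measures on $[0,\infty]$. We use the following facts \cite[Chapters 6 and 7]{SSV}. A function $F\ge0$ on $(0,\infty)$ belongs to $\B$ if and only if it extends holomorphically to $\Cs$ with $\Im F(\zeta)\Im\zeta\ge0$. The representing measure is unique and has mass $F(1)$. The class $\B$ is closed under finite pointwise limits.

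A \emph{medium} $\M=(\mu,\sigma)$ consists of a capacitary measure $\mu$ and a Borel family of probability measures $\sigma_x$ on $[0,\infty]$. Its \emph{response} and its \emph{gas content} are
\begin{equation}\label{medium}
m(x,\zeta):=\int K(\zeta,t)\,\sigma_x(dt),\qquad g_\M:=\Big(\int\frac{1+t}{t}\,\sigma_x(dt)\Big)\mu .
\end{equation}
For $\zeta>0$, the measure $\zeta^{-1}m(\cdot,\zeta)\mu$ increases to $g_\M$ as $\zeta\downarrow0$. With $p=\sqrt\zeta$, we have $\Re(\bar pK(\zeta,t))\ge c>0$ and $|K(\zeta,t)|\le C$, uniformly in $t$ and locally uniformly in $\zeta\in\Cs$. By the Lax--Milgram lemma in $V_\mu$, the equation
\[
-\Delta u+u+m(x,\zeta)\mu\,u=f
\]
therefore has a solution operator $T_\M(\zeta)$, holomorphic in $\Cs$. The same argument applies to $T_n$. Two media with the same $T_\M$ are identified. We often denote a medium by its potential $m(x,\zeta)\mu$.

\section{Main results}\label{Main}
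\subsection{Arbitrary clusters}
For $\Im\omega>0$, let $\mathcal R_\M(\omega)$ be the solution operator of
\begin{equation}\label{equiv}
\Delta u+\omega^2u-m(x,-\omega^2)\mu\,u=-f .
\end{equation}
The clusters \emph{generate} $\M$ if $\|\mathcal R_n(\omega)-\mathcal R_\M(\omega)\|\to0$ whenever $\Im\omega>0$.

\begin{theorem}\label{Th1}
\begin{enumerate}
\item Every admissible sequence of clusters has a subsequence that generates a medium $\M$. If $g_n$ converges weakly to a finite measure $g$, then $g_\M\le g$.
\item Conversely, let $\M$ be any medium. Given a shape $B$ and constants $k_n\to0$, $\rho_n=O(k_n)$, there is an admissible sequence of clusters of identical bubbles, with this shape and these constants, that generates $\M$. If $g\ge g_\M$ is a finite measure on $\overline\Omega$, we can require in addition that $g_n\wto g$.
\item Suppose that the clusters generate $\M$, and let $F\in L^1(0,\infty;L^2)$. The solutions of $k^{-1}\partial_t^2u-\nabla\cdot\rho^{-1}\nabla u=F$ with zero initial data converge in $L^2$, locally uniformly in time. The Fourier--Laplace transform of the limit solves \eqref{equiv}, with $f$ the transform of $F$.
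\end{enumerate}
\end{theorem}

The theorem has the following consequences.
\begin{enumerate}
\item \emph{Only the compressibility changes.} When $g_\M$ is finite, put $\Gamma(dx,dt):=(1+t^{-1})\sigma_x(dt)\mu(dx)$. Then \eqref{equiv} reads
\[
\Delta u+\omega^2\Big(1+\int\frac{t}{t-\omega^2}\,\Gamma(\cdot,dt)\Big)u=-f .
\]
This is Foldy's formula for a fictitious population of bubbles with resonance frequencies $\sqrt t$. The only constraints on $\Gamma$ are that its spatial marginal is at most $g$ and vanishes on sets of zero capacity. The double-negative media of \cite{AFLYZ} do not contradict this, since they need a frequency window that shrinks with the bubbles.
\item \emph{Volumes, surfaces and walls, but no wires.} The measure $\mu$ can live on a volume, a surface or a fractal set of positive capacity. The value $+\infty$ gives sound-soft obstacles and screens. The proof shows that $\mu$ is carried by the set where the bubbles accumulate. If this set is a rectifiable curve, then $\mu=0$, however many bubbles are used.
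\end{enumerate}

\subsection{Identical bubbles near and away from the resonance}\label{sub-id}
Let $D_j=z_j+aB$, where $0\in B\subset B(0,1)$ is a fixed Lipschitz domain and $a\to0$. Let $d$ be the minimum distance between the centers. All bubbles have the same constants $\rho=O(a^2)$ and $k$, and the Minnaert frequency \cite{AFGLZ}
\[
\omega_M^2:=k\,\frac{\capa(D_j)}{|D_j|},\qquad \capa(D_j):=\inf\Big\{\int|\nabla v|^2: v=1\text{ on }D_j,\ v(\infty)=0\Big\},
\]
is kept fixed. We parametrize the frequency $\omega_n$ by a detuning $\tau$:
\begin{equation}\label{window}
1-\frac{\omega_M^2}{\omega_n^2}=\eps\tau,\qquad \zeta:=\frac{\omega_M^2}{\tau}.
\end{equation}
Here either $\eps=1$ (and then $\tau\ne1$), or $\eps\to0$. We assume that
\begin{equation}\label{dilute}
a/\eps\to0,\qquad \eps d/a\to\infty .
\end{equation}
The quantity $a/\eps$ is the scattering length of one bubble. The regimes of \cite{ACCS2} with contrast $a^2$ satisfy \eqref{dilute}, with $\eps=1$ or $\eps=a^{h_1}$.

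The clusters \emph{generate $\M$ in the window} if $\|T_n(-\omega_n^2)-T_\M(\zeta)\|\to0$ for all $\tau\in\Cs$. With $\omega_*:=\lim\omega_n$, the equivalent scattering problem is
\begin{equation}\label{equiv2}
\Delta u+\omega_*^2u-m(x,\zeta)\mu\,u=0,\qquad u-e^{i\omega_*x\cdot\theta}\ \text{outgoing}.
\end{equation}

\begin{theorem}\label{Th2}
\begin{enumerate}
\item Every sequence satisfying \eqref{dilute} has a subsequence that generates a medium $\M$ in the window. If $\eps^{-1}g_n$ converges weakly to a finite measure $g$, then $g_\M\le g$.
\item Conversely, let $B$, $\omega_M$ and the sequences $a$, $\rho$, $\eps$ be given, with $a/\eps\to0$. Every medium $\M$ is generated in the window by suitable centers satisfying \eqref{dilute}. If $g\ge g_\M$ is a finite measure on $\overline\Omega$, we can require in addition that $\eps^{-1}g_n\wto g$.
\item Suppose that the clusters generate $\M$ in the window. Let $\tau\in\Cs$ be such that $\Re\omega_n>0$ and $\Im\omega_n\ge0$, and assume that \eqref{equiv2} has at most one solution. Then it has one, and
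\[
u_n^\infty(\hat x,\theta)-u_\M^\infty(\hat x,\theta)=o(1)\quad\text{uniformly in }\hat x,\theta\in\mathbb S^2 .
\]
This applies in particular to real frequencies above the resonance.
\end{enumerate}
\end{theorem}

The uniqueness assumption excludes eigenvalues of cavities enclosed by sound-soft walls, as in \cite{ACCS2}. We point out two consequences.
\begin{enumerate}
\item \emph{Dispersion by design.} Let $\eps=1$ and $s=-\omega^2$, so that $\zeta=L(s,\omega_M^2)$. A computation gives
\[
K(\zeta,t)=\frac{(1+t)\omega_M^2}{(1+t)\omega_M^2+t}\,K(s,\lambda),\qquad \frac1\lambda=\frac1t+\frac1{\omega_M^2}.
\]
The first factor lies between two positive constants, and $\lambda$ ranges over $[0,\omega_M^2]$. Hence identical bubbles with $d\gg a$ generate, in the sense of Theorem \ref{Th1}, \emph{exactly} the media whose measures $\sigma_x$ are carried by $[0,\omega_M^2]$.
\item \emph{Optimal bounds.} Fix $g$ of finite energy and $\tau>0$. The attainable potentials are exactly the measures between $0$ and $\zeta g$. The upper bound is Foldy's medium $\zeta g$, which is the one found in the medium regime of \cite{ACCS2}.
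\end{enumerate}

\subsection{The validity of Foldy's law}
\begin{theorem}\label{Th3}
Assume \eqref{dilute}, and let $\eps^{-1}g_n\wto g$, where $g$ has finite energy. The clusters generate Foldy's medium $\zeta g$ in the window if and only if there are sets of indices $J_n$ such that
\begin{equation}\label{criterion}
\frac a\eps\,\#\{j\notin J_n\}\to0,\qquad
\lim_{r\to0}\limsup_{n\to\infty}\Big(\frac a\eps\Big)^2\sum_{\substack{i,j\in J_n\\0<|z_i-z_j|<r}}\frac1{|z_i-z_j|}=0 .
\end{equation}
\end{theorem}

Thus Foldy's law holds precisely when the short-range Coulomb energy of the centers vanishes, after a negligible number of bubbles has been discarded. For sound-soft holes, sufficient conditions of this type go back to \cite{MK}. Condition \eqref{criterion} holds if $d\gtrsim(a/\eps)^{1/3}$, and it holds on a Lipschitz surface if $d\gtrsim(a/\eps)^{1/2}$.

\subsection{Real frequencies}
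The next result covers all real frequencies, including those at which the equivalent medium absorbs. In the setting of Theorem \ref{Th1}, let $\xi=\omega$ and $\zeta(\xi)=-\xi^2$, and let $I\subset(0,\infty)$ be a compact interval. In the setting of Theorem \ref{Th2} with $\eps\to0$, let $\xi=\tau$ and $\zeta(\xi)=\omega_M^2/\xi$, let $I\subset\R$ be a compact interval, and assume uniqueness in \eqref{equiv2} for $\Im\tau>0$. Denote by $S_\M(\xi)$, $\Im\xi>0$, the scattering operator of the equivalent problem.

\begin{theorem}\label{Th4}
Suppose that the clusters generate $\M$, in either setting. Then $S_\M$ has strong boundary values almost everywhere on $I$. For every $\phi\in L^2(\mathbb S^2)$, we have $S_n\phi\wto S_\M\phi$ weakly in $L^2(I\times\mathbb S^2)$, and
\begin{equation}\label{speckle}
\lim_{n\to\infty}\int_I\|S_n(\xi)\phi-S_\M(\xi)\phi\|^2d\xi=\int_I\big(\|\phi\|^2-\|S_\M(\xi)\phi\|^2\big)d\xi .
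\end{equation}
The right-hand side vanishes if $0\notin I$, the embedding $H^1\to L^2(\mu)$ is compact, and the $\sigma_x$ give no mass to a fixed neighborhood of $-\zeta(I)$.
\end{theorem}

The far fields therefore converge in the mean on $I$ exactly when the equivalent medium is lossless there. Otherwise the absorbed energy reappears as an oscillation in the frequency, and no subsequence converges almost everywhere.

\begin{remark}
The theorems give no rate of convergence. They do not cover windows with $\eps\to0$ and $\eps\lesssim a/d$, and they make no claim at an individual real frequency below the resonance.
\end{remark}

\section{Formal arguments}\label{Formal}
\subsection{Why the limit is a medium}
For $s>0$, equation \eqref{Tn} satisfies the maximum principle. The large coefficient $\rho^{-1}$ is harmless if the test functions are made constant on each bubble. This modification costs little: the bubbles are very compressible, so fields of bounded energy are small in $L^2$ near them. The limit is then $-\Delta+1+\mu^s$ for some measure $\mu^s$. Passivity makes $s\mapsto\int|u|^2d\mu^s$ a complete Bernstein function for every $u$, and differentiation of measures transfers this property to each point.

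\subsection{Why every medium occurs}
Spread an amount $\gamma$ of Foldy's medium on a sphere of radius $r$. In a unit ambient field, the sphere acquires a charge $q$ given by
\[
\frac1q=\frac1{\gamma\zeta}+\frac1{4\pi r},\qquad\text{that is,}\qquad q=\gamma L(\zeta,t),\quad t=\frac{4\pi r}{\gamma}.
\]
A small shell of bubbles is therefore a single oscillator, whose resonance is tuned by its radius. Superposing such shells gives any measure $\sigma_x$. Shells with $t$ close to $0$ store surplus gas without affecting the waves.

\section{The case of arbitrary clusters}\label{Arbitrary}
In this section and the next, functions are real-valued when $\zeta>0$. Throughout, we use Vitali's theorem: locally bounded holomorphic families that converge in norm at the positive rationals converge in norm on $\Cs$.

\subsection{Recognizing a capacitary measure}
\begin{lemma}\label{norm}
Let $T_n$ be self-adjoint operators on $L^2$, uniformly bounded from $L^2$ to $H^1$, with $(1-\Delta)T_nf=f$ outside a fixed ball. If $T_n\to T$ weakly, then $\|T_n-T\|\to0$.
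\end{lemma}
\begin{proof}
For bounded $f_n$, the functions $v_n=(T_n-T)f_n$ are bounded in $H^1$ and solve $(1-\Delta)v_n=0$ outside the ball. They decay exponentially, uniformly in $n$, so they are precompact in $L^2$. Taking $f_n=f$ gives $T_n\to T$ strongly. For general $f_n$ we then have $(v_n,\phi)=(f_n,(T_n-T)\phi)\to0$ for every $\phi$, hence $v_n\to0$.
\end{proof}

The next lemma adapts the method of \cite{DG} to the whole space. We fix $h(x):=e^{-|x|}$.

\begin{lemma}\label{recognize}
Let $T:L^2\to H^1$ be bounded and positivity preserving, with $w:=Th\le1$. Then $T=T_\mu$ for some capacitary measure $\mu$ if and only if
\begin{enumerate}[(a)]
\item $\nu:=h+\Delta w-w$ is a nonnegative measure carried by $\overline\Omega$, and
\item for all $f\in L^2$ and $\varphi\in C_c^\infty$, the function $u=Tf$ satisfies
\begin{equation}\label{cross}
\int(w\nabla u-u\nabla w)\cdot\nabla\varphi=\int(fw-hu)\varphi .
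\end{equation}
\end{enumerate}
In that case one may take $\mu=w^{-1}\nu$, with $1/0=\infty$. Moreover, every element of $V_\mu$ vanishes quasi-everywhere on $\{w=0\}$.
\end{lemma}
\begin{proof}
Let $T=T_\mu$. Test the equation for $u$ with $w\varphi$ and the equation for $w$ with $u\varphi$. The difference is \eqref{cross}. For $\varphi\ge0$ and $b>0$, test the equation for $w$ with $\varphi\min(w/b,1)$ and drop nonnegative terms. This gives
\begin{equation}\label{sub}
\int\min(w/b,1)\,(\nabla w\cdot\nabla\varphi+w\varphi)\le\int h\varphi .
\end{equation}
Since $\nabla w=0$ almost everywhere on $\{w=0\}$, letting $b\to0$ gives $\nu\ge0$. Clearly $\nu=0$ outside $\overline\Omega$. The functions $T_\mu f$ with $f/h$ bounded are dense in $V_\mu$, and each is bounded by a multiple of $w$. This proves the last assertion.

Conversely, assume (a) and (b), and put $\mu=w^{-1}\nu$. Then $\int w^2d\mu=\int w\,d\nu<\infty$. Every $v\in V_\mu$ vanishes $\nu$-almost everywhere on $\{w=0\}$, so $\int wv\,d\mu=\int v\,d\nu$. Hence $w=T_\mu h$.

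Let $|f|\le h$ and $y=Tf-T_\mu f$, so that $|y|\le2w$. Both $Tf$ and $T_\mu f$ satisfy \eqref{cross}, and therefore
\[
\int(w\nabla y-y\nabla w)\cdot\nabla\varphi+\int hy\varphi=0 .
\]
As $w$ and $y$ are bounded, this holds for all $\varphi\in H^1$. Take $\varphi=y/(w+b)$, for which $w\nabla y-y\nabla w=(w+b)^2\nabla\varphi-b\nabla y$. We obtain
\[
\int\frac{hy^2}{w+b}=\int\big(b\nabla y\cdot\nabla\varphi-(w+b)^2|\nabla\varphi|^2\big)\le\frac14\int\frac{b^2}{(w+b)^2}|\nabla y|^2 .
\]
As $b\to0$, the right-hand side tends to $\frac14\int_{\{w=0\}}|\nabla y|^2=0$. So $y=0$, and $T=T_\mu$ by density.
\end{proof}

\subsection{The compactness theorem}
We treat two cases together.
\begin{enumerate}[(i)]
\item $A_n=\rho^{-1}$ and $g_n$ come from an admissible sequence of clusters.
\item $A_n=1$, and the $g_n$ are measures of finite energy, carried by neighborhoods that shrink to $\overline\Omega$.
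\end{enumerate}
In both cases, $T_n(\zeta)$ denotes the solution operator of the form
\[
E_n^\zeta(u):=\int\big(A_n|\nabla u|^2+|u|^2\big)+\zeta\int|u|^2dg_n .
\]
The geometry enters only through the following lemma, which is proved in the appendix. In case (ii) it holds trivially, with $G_n=\emptyset$ and $\varphi_n=\varphi$.

\begin{lemma}\label{flat}
There are uniformly bounded sets $G_n\supset D$ with the following properties.
\begin{enumerate}[(a)]
\item $\int_{G_n}|v|^2\le o(1)E_n^1(v)$, uniformly in $v$.
\item Given $\varphi\in C_c^\infty$ and $\delta>0$, there are Lipschitz functions $\varphi_n$, equal to $\varphi$ outside $G_n$ and converging uniformly to $\varphi$, such that for large $n$ and all $v$,
\[
\int_{G_n}A_n|v|^2|\nabla\varphi_n|^2\le\delta E_n^1(v).
\]
If $\varphi\ge0$, then $\varphi_n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{compact}
In both cases there are a subsequence and a medium $\M$ such that $\|T_n(\zeta)-T_\M(\zeta)\|\to0$ for all $\zeta\in\Cs$. If $g_n\wto g$ with $g$ finite, then $g_\M\le g$.
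\end{proposition}
\begin{proof}
By weak compactness at the positive rationals, Lemma \ref{norm} and Vitali's theorem, we may assume that $T_n(\zeta)\to T(\zeta)$ in norm for all $\zeta\in\Cs$. It suffices to identify $T(\zeta)$ for $\zeta>0$.

\emph{Step 1: a fixed $\zeta>0$.} Let $u_n\wto u$ and $v_n\wto v$ in $H^1$, with $E_n^1(u_n)$ and $E_n^1(v_n)$ bounded. We split the integral below into $G_n$ and its complement. Lemma \ref{flat} and Rellich's theorem give
\begin{equation}\label{pass}
\limsup_{n\to\infty}\Big|\int A_nv_n\nabla u_n\cdot\nabla\varphi_n-\int v\nabla u\cdot\nabla\varphi\Big|\le C\sqrt\delta ,
\end{equation}
where $C$ depends only on the energy bounds.

Now let $u_n=T_n(\zeta)f$ and $w_n=T_n(\zeta)h$. The maximum principle shows that $T_n(\zeta)$ preserves positivity and that $w_n\le1$. Testing with $w_n\varphi_n$ and $u_n\varphi_n$ gives
\[
\int A_n(w_n\nabla u_n-u_n\nabla w_n)\cdot\nabla\varphi_n=\int(fw_n-hu_n)\varphi_n .
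\]
Letting $n\to\infty$ and then $\delta\to0$, we get \eqref{cross} from \eqref{pass}. For $\varphi\ge0$ and $v_n=\min(w_n/b,1)$, testing with $v_n\varphi_n$ gives
\[
\int A_nv_n\nabla w_n\cdot\nabla\varphi_n+\int v_nw_n\varphi_n\le\int h\varphi_n .
\]
The same limits yield \eqref{sub}, so $\nu\ge0$. Also $\nu=0$ outside the set where the supports of the $g_n$ accumulate. By Lemma \ref{recognize}, $T(\zeta)=T_{\mu^\zeta}$ for a capacitary measure $\mu^\zeta$.

\emph{Step 2: the dependence on $\zeta$.} Let $E^\zeta(u)=\|u\|_{H^1}^2+\int u^2d\mu^\zeta$, extended by $+\infty$ to $L^2$. This form is closed, so by Legendre duality
\begin{equation}\label{dual}
E^\zeta(u)=\sup_f\big[2(f,u)-(f,T(\zeta)f)\big].
\end{equation}
The same formula holds for $E_n^\zeta$. Hence the inequalities $\min(1,\zeta)E_n^1\le E_n^\zeta\le\max(1,\zeta)E_n^1$ pass to the limit, and $V:=V_{\mu^\zeta}$ is independent of $\zeta$.

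Fix $u\in V$ and $N>0$, and consider
\[
F_{n,N}(\zeta):=\min_v\big[E_n^\zeta(v)+N\|v-u\|^2\big]=\big(u,(T_n(\zeta)+N^{-1})^{-1}u\big).
\]
The minimizer $v$ solves $E_n^\zeta(v,\cdot)+N(v,\cdot)=N(u,\cdot)$, and $F_{n,N}=N\|u\|^2-N\int vu$. These formulas extend $F_{n,N}$ holomorphically to $\Cs$. Testing with $v$ gives
\[
\Im F_{n,N}(\zeta)=\Im\zeta\int|v|^2dg_n .
\]
Thus $F_{n,N}\in\B$. Letting $n\to\infty$ and then $N\to\infty$, we find that $\zeta\mapsto E^\zeta(u)$ belongs to $\B$. Subtracting the constant $\|u\|_{H^1}^2$ leaves a nonnegative function with the same imaginary part. Therefore
\begin{equation}\label{Bern}
\zeta\mapsto\int u^2d\mu^\zeta\quad\text{belongs to }\B\text{ for every }u\in V .
\end{equation}

\emph{Step 3: localization.} Let $w=T(1)h\in V$, and let $\beta^\zeta=w^2\mu^\zeta$, which is a finite measure. Apply \eqref{Bern} to $u=w\varphi$. This shows that $\beta^\zeta\le\max(1,\zeta)\beta^1$. Letting $\varphi$ decrease to the indicator function of a closed ball $Q$, it also shows that $\zeta\mapsto\beta^\zeta(Q)$ belongs to $\B$.

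For $x\in\operatorname{supp}\beta^1$, the ratio $\beta^\zeta(\bar B(x,r))/\beta^1(\bar B(x,r))$ is therefore represented by a probability measure $\sigma_{x,r}$ on $[0,\infty]$. By the Besicovitch differentiation theorem, for $\beta^1$-almost every $x$ this ratio converges as $r\to0$ to $d\beta^\zeta/d\beta^1(x)$, for all rational $\zeta>0$. Compactness of $[0,\infty]$ and uniqueness of the representation imply that $\sigma_{x,r}$ converges weakly to a probability measure $\sigma_x$. The limit is Borel in $x$, and we put $\sigma_x=\delta_0$ on the exceptional set.

With $m$ as in \eqref{medium}, we have $\beta^\zeta=m(\cdot,\zeta)\beta^1$ for rational $\zeta$, and by continuity for all $\zeta>0$. Every $v\in V$ vanishes quasi-everywhere on $\{w=0\}$, so
\[
\int v^2d\mu^\zeta=\int_{\{w>0\}}(v/w)^2d\beta^\zeta=\int m(x,\zeta)v^2d\mu^1 .
\]
This proves that $T=T_\M$ with $\M=(\mu^1,\sigma)$.

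\emph{Step 4: the gas content.} Suppose that $g_n\wto g$. Apply Lemma \ref{flat} with a fixed cutoff function $v$ equal to $1$ on a large ball. Its energy is bounded, so
\[
\limsup E_n^\zeta(\varphi_n)\le\|\varphi\|_{H^1}^2+\zeta\int\varphi^2dg+C\delta .
\]
By \eqref{dual}, $E^\zeta(\varphi)\le\liminf E_n^\zeta(\varphi_n)$. As $\delta$ and $\varphi$ are arbitrary, $m(\cdot,\zeta)\mu^1\le\zeta g$. Divide by $\zeta$ and let $\zeta\downarrow0$.
\end{proof}

\section{The construction of the media}\label{Construction}
We say that media converge if their operators $T_\M(\zeta)$ converge in norm for all $\zeta>0$. This topology is metrizable, since rational $\zeta$ suffice. The weak topology on finite positive measures on $\overline\Omega$ is metrizable too. In this section all measures are nonnegative and carried by $\overline\Omega$.

\begin{proposition}\label{dense}
Every medium $\M$ is a limit of media $\zeta g_l$ with $0\le g_l\in C_c(\Omega)$. If $g\ge g_\M$ is a finite measure, the $g_l$ can be chosen so that $g_l\wto g$.
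\end{proposition}

We need two lemmas. The first is the argument of \cite{CM}.

\begin{lemma}\label{CMlemma}
Let $\mu_n$ and $\nu$ have finite energy. Suppose that there are functions $0\le\psi_n\le1$ with $1-\psi_n\wto0$ in $H^1$ and $-\Delta\psi_n+\psi_n\mu_n\to\nu$ in $H^{-1}$. Then $\|T_{\mu_n}-T_\nu\|\to0$. In particular, this holds if $\mu_n\to\nu$ in $H^{-1}$.
\end{lemma}
\begin{proof}
For $f\in L^2\cap L^\infty$, the functions $u_n=T_{\mu_n}f$ are bounded in $H^1\cap L^\infty$. Let $u$ be a weak limit point. Testing with $\psi_n\varphi$, $\varphi\in C_c^\infty$, gives
\[
\int(\psi_n\nabla u_n-u_n\nabla\psi_n)\cdot\nabla\varphi+\int(u_n-f)\psi_n\varphi+\langle-\Delta\psi_n+\psi_n\mu_n,u_n\varphi\rangle=0 .
\]
In the limit, $(u,\varphi)_{H^1}+\int u\varphi\,d\nu=(f,\varphi)$. Since $u$ is bounded, this extends to all $\varphi\in H^1$. So $u=T_\nu f$, and Lemma \ref{norm} applies.
\end{proof}

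From now on, $\varsigma_j$ is the uniform probability measure on the sphere $\partial B(z_j,R)$.

\begin{lemma}\label{place}
Let finitely many $0\le g_i\in C_c(\Omega)$ be given, and let $\gamma_i\asymp r\to0$. There are $R\asymp r^{1/3}$ and disjoint balls $B(z_j,R)\subset\Omega$, each of some type $i(j)$, such that $\gamma_i\sum_{i(j)=i}\varsigma_j\to g_i$ in $H^{-1}$ for every $i$.
\end{lemma}
\begin{proof}
Divide space into cubes of volume $r^{1/2}$. In the cube with center $x$, place $\lfloor g_i(x)r^{1/2}/\gamma_i\rfloor$ points of each type $i$ on a lattice of mesh $2R=cr^{1/3}$. There is room if $c$ is small. If $\varsigma_j$ is replaced by the normalized volume of its ball, we get bounded densities that converge weakly to $g_i$, hence strongly in $H^{-1}$. The means of a function $v$ over the sphere and over the ball differ by at most $CR^{-1/2}\|\nabla v\|_{L^2(B(z_j,R))}$. So the replacement costs $O(R)$ in $H^{-1}$.
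\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $\mathcal C$ be the closure of the set of pairs $(\zeta g,g)$ with $0\le g\in C_c(\Omega)$.

\emph{Step 1: measures of finite energy.} A partition of unity, inward translations and mollification approximate any finite measure weakly by nonnegative elements of $C_c(\Omega)$. If the measure has finite energy, the convergence holds in $H^{-1}$. By Lemma \ref{CMlemma}, $(\zeta g,g)\in\mathcal C$ for every $g$ of finite energy.

\emph{Step 2: shells.} Let $t_i\in(0,\infty)$ and $0\le g_i\in C_c(\Omega)$ be finitely many. Apply Lemma \ref{place} with $\gamma_i=4\pi r/t_i$. Let $\varsigma_j'$ be the uniform probability measure on the small sphere $\partial B(z_j,r)$, and put $g^r=\sum_j\gamma_{i(j)}\varsigma_j'$. Then $g^r\wto\sum g_i$ as $r\to0$.

Fix $\zeta>0$. Put $\psi=1$ outside the balls $B(z_j,R)$, and in each of them put
\[
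\psi=1-\frac{q_j}{4\pi}\Big(\frac1{\max(|x-z_j|,r)}-\frac1R\Big),\qquad
\frac1{q_j}=\frac1{\zeta\gamma_{i(j)}}+\frac1{4\pi r}-\frac1{4\pi R}.
\]
Then $0\le\psi\le1$ and $q_j=\gamma_{i(j)}L(\zeta,t_{i(j)})(1+o(1))$. There are $O(1/r)$ balls, so $\|\nabla\psi\|\le C$ and $\|1-\psi\|\le CR$. On $\partial B(z_j,r)$ we have $\zeta\gamma_{i(j)}\psi=q_j$. Hence
\[
-\Delta\psi+\zeta\psi g^r=\sum_jq_j\varsigma_j\to\sum_iL(\zeta,t_i)g_i\quad\text{in }H^{-1}.
\]
By Step 1 and Lemma \ref{CMlemma},
\begin{equation}\label{simple}
\Big(\sum_iL(\zeta,t_i)g_i,\ \sum_ig_i\Big)\in\mathcal C .
\end{equation}
Another application of Lemma \ref{CMlemma} extends \eqref{simple} to all $g_i$ of finite energy. We call these media \emph{simple}. Their gas content is $\sum g_i$.

\emph{Step 3: surplus gas.} Let $\M$ be simple and let $g\ge g_\M$ be finite. Choose $0\le g_l'\in C_c(\Omega)$ with $g_l'\wto g-g_\M$, and $t_l>0$ with $t_l\|g_l'\|_\infty\to0$. Since $L(\zeta,t_l)\le t_l$, adding $L(\zeta,t_l)g_l'$ to $\M$ gives simple media that converge to $\M$. Their gas contents converge to $g$. So $(\M,g)\in\mathcal C$.

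\emph{Step 4: general media.} It remains to approximate any $\M=(\mu,\sigma)$ by simple media, whose gas contents are at most $g_\M$ when the latter is finite.

Let $w=T_\mu h$ and $\mu'=w^{-1}\nu$ be as in Lemma \ref{recognize}. The measures $\mu$ and $\mu'$ define the same closed form. Evaluating it at $w\varphi$ shows that $\mu=\mu'$ on $\{w>0\}$, and the elements of its domain vanish on $\{w=0\}$. So $(\mu',\sigma)$ is the same medium as $\M$. If $g_\M$ is finite, then $\mu$ is finite, and evaluating the form at $\varphi$ gives $\mu'=\mu$.

The measures $\min(N,w^{-1})\nu$ have finite energy and increase to $\mu'$. By the monotone convergence theorem for closed forms \cite{Simon}, the corresponding operators converge strongly, hence in norm by Lemma \ref{norm}. We may therefore assume that $\mu$ has finite energy.

Finally, let $t_i=i/N$ for $1\le i\le N^2$. For $t\le N$, replace $K(\zeta,t)$ in \eqref{medium} by $K(\zeta,t_i)=(1+t_i^{-1})L(\zeta,t_i)$, where $t_i$ is the smallest grid point with $t_i\ge t$. For $t>N$, replace it by $L(\zeta,N)$. The resulting medium is simple, and its gas content is no larger. For each $\zeta>0$, the ratio of the new kernel to the old one tends to $1$ uniformly in $t$ as $N\to\infty$. So these media converge to $\M$.
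\end{proof}

\section{The case of identical bubbles}\label{Identical}
We use the setting of Section \ref{sub-id}. Each bubble carries the amount of gas
\[
\gamma:=(k^{-1}-1)|D_j|=(1-k)\,\omega_M^{-2}\capa(D_j)\asymp a ,
\]
and we put $\alpha:=\gamma/\eps$. By \eqref{dilute} we can choose $R\to0$ with $a/\eps\ll R\le d/2$. The cells $C_j:=B(z_j,R)$ are disjoint. Let
\[
\tilde g_n:=\alpha\sum_j\varsigma_j,\qquad \|v\|_*^2:=\|v\|_{H^1}^2+\int|v|^2d\tilde g_n ,
\]
and let $\tilde T_n(\zeta)$ be the solution operator of $-\Delta+1+\zeta\tilde g_n$. The measures $\tilde g_n$ and $\eps^{-1}g_n$ have the same weak limits. If $u_j$ and $v_j$ denote the means of $u$ and $v$ with respect to $\varsigma_j$, the Poincar\'e and trace inequalities give
\begin{equation}\label{means}
\alpha\sum_j\Big|\int u\bar v\,d\varsigma_j-u_j\bar v_j\Big|\le\frac{C\alpha}{R}\|\nabla u\|\|\nabla v\|=o(1)\|\nabla u\|\|\nabla v\| .
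\end{equation}

\subsection{The reduction to a measure}
The following variational form of the monopole approximation is uniform in the number of bubbles.

\begin{proposition}\label{reduce}
Let $\tau\in\Cs$, and let $s=-\omega_n^2$ and $\zeta$ be given by \eqref{window}. Then $T_n(s)$ exists for large $n$, and $\|T_n(s)-\tilde T_n(\zeta)\|\to0$.
\end{proposition}
\begin{proof}
Let $u\in H^1$ solve \eqref{Tn}. Let $U$ be equal to $u$ outside the cells and harmonic in each cell. Put $c_j=U(z_j)=\int u\,d\varsigma_j$, let $y_j$ be the mean of $u$ on $D_j$, and set
\[
X:=\|U\|_*+\|f\|,\qquad W^2:=\int\big(\rho^{-1}|\nabla u|^2+|u|^2\big).
\]
We write $|c|$ and $|y|$ for $\ell^2$ norms, and we note that $a^{1/2}|c|\le C\eps^{1/2}X$. Let $\chi_j$ be a standard cutoff function, equal to $1$ on $B(z_j,a)$ and supported in $B(z_j,2a)$.

\emph{Step 1: two a priori bounds.} Poincar\'e's inequality on $D_j$ gives $\int|u|^2dg_n\le\gamma|y|^2+C\rho W^2$. Testing \eqref{Tn} with $u$, we get
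\begin{equation}\label{W}
W\le C(a^{1/2}|y|+X).
\end{equation}

Next, $v=u-U$ belongs to $H_0^1(C_j)$ and solves $-\Delta v=f-u$ in $C_j\setminus\bar B(z_j,a)$. Given $\phi\in L^2(C_j)$, solve $-\Delta\psi=\phi$ in $H^1_0(C_j)$. By scaling and elliptic regularity,
\[
R^{-2}\|\psi\|+R^{-1/2}\|\psi\|_\infty+\|\nabla\psi\|_{L^6}\le C\|\phi\|,
\]
and hence $\|\nabla(\chi_j\psi)\|\le C(aR)^{1/2}\|\phi\|$. We have
\[
\int_{C_j}v\phi=\int(f-u)(1-\chi_j)\psi+\int\nabla v\cdot\nabla(\chi_j\psi).
\]
Duality and summation over the cells give $\|u-U\|\le C(aR)^{1/2}W+CR^2\|f-u\|$. Since $\|f-u\|\le X+\|u-U\|$,
\begin{equation}\label{L2}
\|u-U\|\le C(aR)^{1/2}W+CR^2X .
\end{equation}

\emph{Step 2: the oscillator equation.} Let $e_j\in H_0^1(C_j)$ equal $1$ on $D_j$ and be harmonic in the rest of $C_j$. Then $0\le e_j\le a/|x-z_j|$, so $\|e_j\|\le CaR^{1/2}$. Moreover $-\Delta e_j=\kappa\nu_j$ in $C_j$, where $\nu_j$ is a probability measure on $\partial D_j$ and
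\[
\kappa=\|\nabla e_j\|^2=\capa(D_j)(1+O(a/R))=\gamma\omega_M^2(1+o(\eps)).
\]
Since $1+\omega_M^2/s=\eps\tau$, it follows that
\begin{equation}\label{algebra}
\frac{s\gamma}{\kappa+s\gamma}=\frac{1+o(1)}{\eps\tau},\qquad \frac{s\gamma\kappa}{\kappa+s\gamma}=\alpha\zeta(1+o(1)).
\end{equation}
Testing \eqref{Tn} with $e_j$, and using that $U$ is harmonic in $C_j$, gives
\[
\kappa\int(u-U)\,d\nu_j+s\gamma y_j=\int(f-u)e_j .
\]
The restriction of $u-y_j$ to $D_j$ has an extension in $H_0^1(B(z_j,2a))$ whose gradient has norm at most $C\|\nabla u\|_{L^2(D_j)}$. Pairing this gradient with $\nabla e_j$ gives
\[
\kappa\Big|\int u\,d\nu_j-y_j\Big|\le Ca^{1/2}\|\nabla u\|_{L^2(D_j)} .
\]
Also $|\nabla U|\le CR^{-3/2}\|\nabla U\|_{L^2(C_j)}$ on $B(z_j,2a)$. Therefore
\begin{equation}\label{osc}
(\kappa+s\gamma)y_j=\kappa c_j+r_j ,
\end{equation}
where, by \eqref{L2},
\[
a^{-1/2}|r|\le C\big(\rho^{1/2}+(a/R)^{3/2}+aR\big)W+C(aR)^{1/2}X=o(\eps)W+o(\eps^{1/2})X .
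\]
As $|\kappa+s\gamma|\asymp a\eps$, we deduce that $a^{1/2}|y|\le C\eps^{-1/2}X+o(1)W$. Combining this with \eqref{W} and \eqref{L2}, we obtain
\begin{equation}\label{bounds}
W\le C\eps^{-1/2}X,\qquad a^{-1/2}|r|=o(\eps^{1/2})X,\qquad\|u-U\|=o(1)X .
\end{equation}

\emph{Step 3: the equation for $U$.} Let $v\in H^1$ be harmonic in the cells, and put $v'=v-\sum\chi_j(v-v(z_j))$. Then $v'$ is constant on each bubble and $\|v-v'\|_{H^1}\le C(a/R)^{3/2}\|\nabla v\|$. Test \eqref{Tn} with $v'$, and use \eqref{bounds} and $\int\nabla(u-U)\cdot\nabla\bar v=0$. This gives
\[
(U,v)_{H^1}+s\gamma\sum_jy_j\overline{v(z_j)}=(f,v)+o(1)X\|v\|_* .
\]
By \eqref{algebra} and \eqref{osc}, $s\gamma y_j=\alpha\zeta(1+o(1))c_j+O(\eps^{-1}|r_j|)$. The last terms contribute at most $C\eps^{-1}\alpha^{-1/2}|r|\,\|v\|_*=o(1)X\|v\|_*$. With \eqref{means}, we arrive at
\begin{equation}\label{reduced}
(U,v)_{H^1}+\zeta\int U\bar v\,d\tilde g_n=(f,v)+o(1)X\|v\|_* .
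\end{equation}
If instead $v$ vanishes outside the cells, then \eqref{reduced} reduces to $(U-f,v)=o(1)X\|v\|_*$, which follows from Poincar\'e's inequality. Every $v\in H^1$ is a sum of two such functions with norms at most $C\|v\|_*$. So \eqref{reduced} holds for all $v$.

Since $\zeta\in\Cs$, a rotation of the form in \eqref{reduced} is coercive for $\|\cdot\|_*$. Hence $\|U-\tilde T_n(\zeta)f\|_*=o(1)X$, and so $X\le C\|f\|$. By \eqref{bounds}, \eqref{Tn} has at most one solution, so it has one by the Fredholm alternative. Finally $\|u-\tilde T_n(\zeta)f\|=o(1)\|f\|$.
\end{proof}

\subsection{The characterization theorems}
\begin{proof}[Proof of Theorem \ref{Th2} (1) and (2)]
By Proposition \ref{reduce}, the clusters generate $\M$ in the window exactly when $\tilde T_n\to T_\M$. So (1) is Proposition \ref{compact}, case (ii), applied to $\tilde g_n$.

For (2), first let $\M=\zeta g$ with $0\le g\in C_c(\Omega)$. Lemma \ref{place}, with $r=\gamma_1=\alpha$, gives centers and radii $R\asymp\alpha^{1/3}\gg a/\eps$ such that $\tilde g_n\to g$ in $H^{-1}$. By Lemma \ref{CMlemma}, these clusters generate $\zeta g$.

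For general $\M$, take the $g_l$ of Proposition \ref{dense}. At rank $n$, use the cluster built for $g_{l(n)}$. If $l(n)\to\infty$ slowly enough, then $R\to0$, $\eps R/a\to\infty$ and $\tilde T_n\to T_\M$. When $g$ is prescribed, also $\tilde g_n\wto g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
For $s>0$ we have $0\le T_n(s)\le\mathrm{Id}$ and
\[
\mathcal R_n(i\sqrt s)=T_n(s)\big(\mathrm{Id}+(s-1)T_n(s)\big)^{-1}.
\]
The same formula holds for $\M$. By \eqref{trivial} and Vitali's theorem, the clusters generate $\M$ if $T_n(s)\to T_\M(s)$ for all $s>0$. So (1) is Proposition \ref{compact}, case (i).

For (2), fix $\omega_M\geq1$ and define $a$ by $a^2=k_n\capa(B)/(\omega_M^2|B|)$. Theorem \ref{Th2} (2), with $\eps=1$ and $\tau=1+\omega_M^2/s$, gives clusters with $d/a\to\infty$ and
\[
T_n(s)\to T_\M\big(L(s,\omega_M^2)\big),\qquad s>0 .
\]
When $g$ is prescribed, they satisfy $g_n\wto g$. As $\omega_M\to\infty$, we have $L(s,\omega_M^2)\to s$. Letting $\omega_M$ tend to infinity slowly with $n$ proves (2).

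For (3), the solution is the time convolution of $F$ with
\[
U_n(t)=k^{1/2}H^{-1/2}\sin(tH^{1/2})k^{1/2},\qquad H=-k^{1/2}\nabla\cdot\rho^{-1}\nabla k^{1/2}\ge0 .
\]
The functions $U_n$ vanish at $0$, are $1$-Lipschitz in operator norm, and have Laplace transforms $\mathcal R_n(ip)$. Take any $n_l,n_l'\to\infty$ and unit vectors $f_l,f_l'$. The scalar functions $((U_{n_l}-U_{n_l'})(t)f_l,f_l')$ are $2$-Lipschitz and their Laplace transforms tend to $0$. By the Arzel\`a--Ascoli theorem and injectivity of the Laplace transform, they tend to $0$ locally uniformly. So $U_n$ converges in norm, locally uniformly in time, and the limit has Laplace transform $\mathcal R_\M(ip)$.
\end{proof}

\subsection{Foldy's law}
\begin{proof}[Proof of Theorem \ref{Th3}]
The square of the $H^{-1}$ norm of a measure is its energy for the kernel $e^{-|x-y|}/(4\pi|x-y|)$. If positive measures $\nu_n$ with uniformly bounded supports converge weakly to $g$, then the part of the energy away from the diagonal converges. Hence $\nu_n\to g$ in $H^{-1}$ if and only if
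\begin{equation}\label{near}
\lim_{r\to0}\limsup_{n\to\infty}\iint_{|x-y|<r}\frac{d\nu_n(x)\,d\nu_n(y)}{|x-y|}=0 .
\end{equation}
For $g_n':=\alpha\sum_{j\in J_n}\varsigma_j$, the terms $i=j$ contribute $O(\alpha/R)=o(1)$. For $i\ne j$, Newton's theorem gives $\iint|x-y|^{-1}d\varsigma_id\varsigma_j=|z_i-z_j|^{-1}$. So the second condition in \eqref{criterion} is \eqref{near} for $g_n'$.

Assume \eqref{criterion}. Then $g_n'\to g$ in $H^{-1}$. For $\zeta>0$, Lemma \ref{CMlemma} gives $\tilde T_n(\zeta)\le T_{\zeta g_n'}\to T_{\zeta g}$. On the other hand, every subsequential limit $\M$ satisfies $m(\cdot,\zeta)\mu\le\zeta g$, so $T_\M(\zeta)\ge T_{\zeta g}$. Thus $\M=\zeta g$.

Conversely, assume that $\tilde T_n(1)\to T_g$. Let $\varphi=\min(1,Ce^{-|x|}/|x|)$, with $C$ so large that $\varphi=1$ near $\overline\Omega$. Then $f=(1-\Delta)\varphi+g$ is a nonnegative element of $H^{-1}$, and $T_gf=\varphi$. Put $u_n=\tilde T_n(1)f\ge0$. The operators are uniformly bounded from $H^{-1}$ to $H^1$, so $u_n\wto\varphi$ in $H^1$. Therefore
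\[
\|u_n-\varphi\|_*^2=\|\varphi\|_*^2-2\langle f,\varphi\rangle+\langle f,u_n\rangle\to\|\varphi\|_{H^1}^2+g(\overline\Omega)-\langle f,\varphi\rangle=0 .
\]
In particular $u_n\tilde g_n=f-(1-\Delta)u_n\to g$ in $H^{-1}$. Let $c_j=\int u_n\,d\varsigma_j\geq0$. By \eqref{means}, the measures $g_n'':=\alpha\sum c_j\varsigma_j$ also tend to $g$ in $H^{-1}$, so they satisfy \eqref{near}.

Take $J_n=\{j:c_j\ge1/2\}$. Then $\alpha\,\#\{j\notin J_n\}\le4\|u_n-\varphi\|_*^2\to0$, and $g_n'\le2g_n''$. This proves \eqref{criterion}.
\end{proof}

\section{The case of real frequencies}\label{Real}
Fix a ball $B_0\supset\overline\Omega$ and a function $\chi\in C_c^\infty(B_0)$ equal to $1$ near $\overline\Omega$.

\begin{proof}[Proof of Theorem \ref{Th2} (3)]
We use only that $\omega_n\to\omega_*$, that $T_n(-\omega_n^2)\to T_\M(\zeta)$ in norm, and uniqueness in \eqref{equiv2}. Let $u_n$ be the total field for directions $\theta_n\to\theta$. Put $b_n=(1+\|u_n\|_{L^2(B_0)})^{-1}$ and $v_n=b_nu_n$. Along a subsequence, $b_n\to b$ and $v_n\wto v$ in $L^2(B_0)$.

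Interior regularity and Green's formula show that $v_n$ converges in $C^2_{loc}(\R^3\setminus\overline\Omega)$, and that $v-be^{i\omega_*x\cdot\theta}$ is outgoing. Moreover,
\[
\chi v_n=T_n(-\omega_n^2)\big[(1+\omega_n^2)\chi v_n-[\Delta,\chi]v_n\big].
\]
The operator $T_\M(\zeta)$ is compact from $L^2$ to $L^2(B_0)$, so $v_n\to v$ strongly in $L^2(B_0)$. The limit of the last identity says that $v$ satisfies the differential equation in \eqref{equiv2}.

If $b=0$, then $v$ is a nonzero outgoing solution, which contradicts uniqueness. So $b>0$, and $v/b$ is the solution of \eqref{equiv2}. Green's formula on a sphere gives convergence of the far fields, uniformly in $\hat x$. As the sequence $\theta_n$ was arbitrary, the convergence is also uniform in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
We have
\[
u_n=(1-\chi)u^I-\mathcal R_n(\omega)[\Delta,\chi]u^I .
\]
By \eqref{trivial} and interior regularity, $\|S_n(\omega)\|\le C/\Im\omega$ on any rectangle $[\omega_1,\omega_2]+i(0,1]$ with $\omega_1>0$. On the real axis $\|S_n\|=1$. So $(\omega-\omega_1)(\omega-\omega_2)S_n(\omega)$ is bounded on the boundary of the rectangle, uniformly in $n$. By the maximum principle, $S_n$ is uniformly bounded on every narrower rectangle.

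In both settings, it follows that $S_n(\xi)$ is uniformly bounded and holomorphic on $I'+i[0,1]$, for an interval $I'$ slightly larger than $I$. For $\Im\xi>0$ it converges to $S_\M(\xi)$. In the first setting this follows from the formula for $u_n$ above, and in the second from Theorem \ref{Th2} (3). Hence $S_\M$ is bounded and holomorphic, and it has strong boundary values by Fatou's theorem.

For a polynomial $P$, Cauchy's theorem expresses $\int_IP(\xi)S_n(\xi)\phi\,d\xi$ as an integral over the other three sides of $I+i[0,1]$. By dominated convergence it tends to $\int_IP(\xi)S_\M(\xi)\phi\,d\xi$. Polynomials are dense in $L^2(I)$, so the weak convergence follows. Since $S_n(\xi)$ is unitary,
\[
\|S_n\phi-S_\M\phi\|^2=\|\phi\|^2-2\Re(S_n\phi,S_\M\phi)+\|S_\M\phi\|^2 .
\]
Integrating over $I$ and passing to the limit gives \eqref{speckle}.

Under the final hypotheses, $m(x,\zeta(\xi))$ is bounded and holomorphic in $\xi$ near $I$, uniformly in $x$, and it is real on $I$. Write the equivalent problem in $H^1(B_0)$, using the exterior Dirichlet-to-Neumann map. We obtain a holomorphic family of operators, each a compact perturbation of a coercive one, and injective for $\Im\xi>0$. By the analytic Fredholm theorem, the solution extends to all but finitely many points of $I$. At these real parameters the coefficients are real, so the flux $\Im\int_{\partial B_0}\bar u\,\partial_\nu u$ vanishes. This means that $\|S_\M(\xi)\phi\|=\|\phi\|$.
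\end{proof}

\appendix
\section{}
We prove Lemma \ref{flat} for an admissible sequence of clusters. Here $E_n^1(v)=\int(\rho^{-1}|\nabla v|^2+k^{-1}|v|^2)$. Under (H2), put $r_j=a$ and $\eta=1$. Let $G_n$ be the union of the balls $Q_j=B(z_j,(1+\eta)r_j)$. These balls have bounded overlap, and $|D_j|\ge c|Q_j|$. By Poincar\'e's inequality,
\[
\int_{Q_j}|v|^2\le Cr_j^2\int_{Q_j}|\nabla v|^2+C\int_{D_j}|v|^2 .
\]
Summing gives (a), with the factor $C(\max r_j^2+\max k_j)$.

For (b), we take
\[
\varphi_n=\varphi+\sum_j\chi_j\,(\varphi(z_j)-\varphi),
\]
where the $\chi_j$ have disjoint supports in $Q_j$, with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C_\delta/r_j$. Then $\varphi_n\to\varphi$ uniformly, $|\nabla\varphi_n|\le C_\delta$, and nonnegativity is preserved. By (a), the integral in (b) over $G_n\setminus D$ is $o(1)E_n^1(v)$. It remains to control the integral over $D$.

Under (H1), choose $\chi_j=1$ on $B(z_j,r_j)$. Then $\nabla\varphi_n=0$ on $D$, and we are done.

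Under (H2), $D_j$ lies in the Voronoi cell of $z_j$. Let $a\,t_j(x)$ be the distance from $x$ to the complement of this cell. For small $b>0$, let $f(t)=0$ for $t\le b^2$, let $f(t)=1$ for $t\ge b$, and let $f(t)=\log(t/b^2)/\log(1/b)$ in between. Let $\chi_j$ be the product of $f(t_j)$ and a cutoff function equal to $1$ on $D_j$ and supported in $Q_j$. On $D_j$,
\[
|\nabla\varphi_n|\le C\big(1-f(t_j)+f'(t_j)\big).
\]
Only boundedly many faces of the cell lie within distance $a$ of $D_j$. The section of $D_j$ at distance $ta$ from the plane of such a face has area at most $2\pi ta^2$. Consequently
\[
\int_{D_j}|\nabla\varphi_n|^2\le Ca^3\int_0^b(1+f'(t)^2)\,t\,dt\le\frac{Ca^3}{\log(1/b)} .
\]
Splitting $v$ into its mean on $D_j$ and the remainder, we get
\[
\int_{D_j}|v|^2|\nabla\varphi_n|^2\le\frac{C}{\log(1/b)}\int_{D_j}|v|^2+C_b\,a^2\int_{D_j}|\nabla v|^2 .
\]
Multiply by $\rho_j^{-1}$, use $\rho_j^{-1}\le Ck_j^{-1}$ in the first term, and sum over $j$. The result is at most $(C/\log(1/b)+C_ba^2)E_n^1(v)$. Choosing $b$ small and then $n$ large proves (b). \qed

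\end{document}
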